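# Long-range speckle correlations of directed waves at arbitrary disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Boltzmann–Langevin description of directed waves was derived by keeping a single Hikami box, which requires weak scattering. We prove that in the white-noise paraxial model, at any fixed disorder strength, its source correlator becomes exact at large depth once a refractive term is added, and we bound the remainder. From this we obtain the long-range intensity correlations in a slab of thickness $Z$. The predicted $\rho^{-4/3}$ tail holds only for $\rho\gg Z^{3/10}$; at smaller distances the tail is negative and decays as $\rho^{-3}$. The variance of the power through a large aperture contains a factor $\log Z$, which we determine together with its additive constant. This power loses memory of the angle of incidence only logarithmically.

## I. Introduction

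A laser beam that has crossed the atmosphere, or a sound wave that has crossed soft tissue, arrives as a speckle pattern. A detector much larger than one speckle averages out the strong short-range fluctuations. Its noise then depends on weak correlations between distant points, which are the subject of this article.

Let $k_0$ be the wave number, $\xi$ the correlation length of the medium, $\ell$ and $\ell_{tr}$ the elastic and transport mean free paths, and $Z$ the thickness of the slab. For $k_0\xi\gg1$ there is a regime of directed waves, $\ell\ll Z\ll\ell_{tr}$. In it a ray acquires a small angle $\theta\propto Z^{1/2}$ and a displacement of order $\theta Z$. The strength of the disorder is measured by $k_0\xi^2/\ell$, the number of scattering events within the diffraction length of one inhomogeneity.

Agam, Andreev and Spivak [1], extending the Langevin method for diffusive waves [2], described this regime by a kinetic equation with random sources. They predicted an intensity correlator that decays as $\rho^{-4/3}$ and changes sign at $\rho\sim\theta Z$, and a perimeter law for the power through an aperture. Their calculation keeps one Hikami box, assumes $\ell\gg k_0\xi^2$, and has no error estimate. The theory of strong scintillation [3–5] uses related formal expansions, whose leading terms are called diffractive and refractive. The rigorous results known to us, on Gaussian statistics [6–8] and on fluctuations of the Wigner function [9], concern scaling limits in which the coupling tends to zero. They do not give the tails in a fixed medium.

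Here the medium is fixed, its strength is arbitrary, and all orders of scattering are controlled. The main result is a bound on everything that the one-box calculation omits, apart from one explicit refractive term. It confirms the coefficient of the $\rho^{-4/3}$ law of Ref. [1] and corrects three other predictions: the range of that law, the aperture variance, and the angular sensitivity of the aperture power.

Section II sets up the exact Langevin equation and states the main result. Section III applies it to intensity correlations and their sensitivity. Section IV contains the conclusions. The proofs are in the two Appendices.

## II. Description of the fluctuations

We measure transverse lengths in units of $\xi$ and set $t=Z/k_0\xi^2$. The paraxial and Markov approximations, also used in Appendix B of Ref. [1], give the Itô equation [10]

$$d\psi=\tfrac i2\Delta\psi\,dt-\tfrac12g(0)\psi\,dt+i\psi\,dB,\qquad \mathbb E\,B(t,x)B(s,y)=\min(t,s)\,g(x-y),\tag{1}$$

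with $x\in\mathbb R^2$ and $B$ a centered Gaussian field. We assume only that $g$ is a nonzero radial Schwartz function with $\hat g(q)=\int e^{-iq\cdot x}g\,dx\ge0$. Put

$$D(x)=g(0)-g(x)=\kappa|x|^2+O(|x|^4).$$

In physical terms $g(0)=k_0\xi^2/\ell$, $\kappa t=(k_0\xi\theta)^2$ and $\kappa t^3=(\theta Z/\xi)^2$.

We write $[x]=\min(1,|x|)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, may depend on $g$ and on fixed exponents such as $\delta$ and $\varepsilon$.

### A. The exact Langevin equation

Let $\psi_p$ be the solution with incident wave $e^{ip\cdot x}$, $|p|\le1$. The coherence function $\gamma_p(x,\alpha)=\psi_p(x+\frac\alpha2)\bar\psi_p(x-\frac\alpha2)$ is the Fourier transform of the ray distribution function. By Itô's formula,

$$d\gamma_p=\big(i\nabla_x\!\cdot\!\nabla_\alpha-D(\alpha)\big)\gamma_p\,dt+d\mathcal L_p,\qquad d\mathcal L_p=i\gamma_p\big(dB(x+\tfrac\alpha2)-dB(x-\tfrac\alpha2)\big).\tag{2}$$

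This is the Boltzmann equation with a source of zero mean. To express the correlator of the source, write $\alpha=a+h/2$ and $\alpha'=a-h/2$, treat $h$ and $p$ as parameters, and define

$$M(t;a,b)=\mathbb E\,\gamma_p(b,\alpha)\overline{\gamma_0(0,\alpha')},$$

$$G(a,b)=g(b+a)+g(b-a)-g(b+\tfrac h2)-g(b-\tfrac h2).$$

Then $\mathbb E\,d\mathcal L_p(b,\alpha)\overline{d\mathcal L_0(0,\alpha')}=-GM\,dt$, and $M$ obeys the standard fourth-moment equation [6,7,10]

$$\partial_tM=(H-F)M,\qquad H=i\nabla_a\!\cdot\!\nabla_b,\quad F=D(\alpha)+D(\alpha')+G,\quad M|_{t=0}=e^{ip\cdot\alpha}.\tag{3}$$

As in Ref. [7], it is solved among Fourier transforms of finite measures. The solution is unique there, because multiplication by $F$ is a bounded operator on that class.

The spectral density of the source is

$$\Xi(t;a,q)=-\int e^{-iq\cdot b}\,G(a,b)M(t;a,b)\,db.\tag{4}$$

Integration along characteristics gives the cross-spectral density of the fluctuations of $\gamma_p(\cdot,\alpha)$ and $\gamma_0(\cdot,\alpha')$:

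$$\int_0^tA_\tau(a,q)\,\Xi(t-\tau;a-\tau q,q)\,d\tau,\qquad A_\tau(a,q)=e^{-\int_0^\tau(D(\alpha-uq)+D(\alpha'-uq))\,du}.\tag{5}$$

These relations are exact. They are not closed, since $\Xi$ contains $M$.

### B. The correlator of the sources

Let $m_t^p(x)=\exp\big(-\int_0^tD(x-up)\,du\big)$ and $m_t=m_t^0$. Replacing $M$ in Eq. (4) by its two Gaussian pairings gives a kinetic and a refractive term:

$$\Xi_K=-e^{ip\cdot\alpha}\int e^{-iq\cdot b}\,G(a,b)\,m_t^p(b+\tfrac h2)\,m_t^p(b-\tfrac h2)\,db,\tag{6}$$

$$\Xi_R=4e^{ip\cdot\alpha}\,\hat g(q)\sin\frac{q\cdot\alpha}2\,\sin\frac{q\cdot\alpha'}2\;m_t(\alpha)m_t(\alpha').\tag{7}$$

**Theorem 1.** *For every such $g$ and every $\delta>0$ there is a constant $C$ such that, for all $t\ge0$, $|p|\le1$ and $\alpha,\alpha',q\in\mathbb R^2$,*

$$|\Xi-\Xi_K-\Xi_R|\le C\,[\alpha][\alpha']\,\frac{\langle t\rangle^{-2+\delta}}{[a]+\langle t\rangle^{-1/2}}.\tag{8}$$

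For $p=h=0$, $|q|\le1$ and large $t$, the kinetic term is of order $[\alpha]^2/t$. The relative error is therefore at most of order $t^{-1/2+\delta}$, however strong the disorder.

### C. Comparison with the Boltzmann–Langevin scheme

Take $p=q=0$ and write $m_t(\alpha)=\int f(u)e^{iu\cdot\alpha}du$, so that $f$ is the mean distribution of ray directions. Then

$$\Xi_K=2\iint e^{iu\cdot\alpha-iu'\cdot\alpha'}\Big\{\delta(u-u')f(u)(\hat g*f)(u)-f(u)\hat g(u-u')f(u')\Big\}du\,du'.$$

Up to normalization, this is the source correlator of Ref. [1].

The term $\Xi_R$ vanishes at $q=0$, so it is lost when the sources are taken to be $\delta$-correlated in space. It is the familiar refractive term of scintillation theory [3,4]. The new statement is Eq. (8), which shows how little these two terms leave out.

## III. Evaluation of intensity correlations and of their sensitivity

### A. The intensity spectrum

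Let $\mathcal C(t,b)$ be the covariance of the intensity $I=|\psi_0|^2$ at separation $b$, and let $S(t,q)$ be its Fourier transform. Appendix B shows that

$$Q(s):=-\tfrac12\int\Delta g(b)\,\mathcal C(s,b)\,db=\frac\pi s+O(s^{-3/2+\delta}).\tag{9}$$

Hence there is a constant $t_0\in(0,\infty)$, depending only on the medium, such that

$$\int_0^TQ(s)\,ds=\pi\log(T/t_0)+O(T^{-1/2+\delta}).\tag{10}$$

Define

$$x=\tfrac23\kappa|q|^2t^3,\qquad\Phi(x)=\int_0^1\Big\{(1-u)^2e^{-x(1-u)^3}-e^{-x}\Big\}\frac{du}u.$$

**Theorem 2.** *There is $\delta_0>0$ such that, uniformly for $t\ge2$ and $|q|\le1$,*

$$S=\frac{3\pi x}{2\kappa t}\Big\{e^{-x}\log\frac t{t_0}+\Phi(x)\Big\}+O\big(t^{-1-\delta_0}\min(1,x)\big).\tag{11}$$

*For $0<\varepsilon<\frac12$, $\delta>0$ and $t^{-3/2+\varepsilon}\le|q|\le1$, one has the finer expansion*

$$S=\frac\pi{2\kappa t}+\frac{\pi\,\Gamma(4/3)}{2\kappa t^2}\Big(\frac3{2\kappa|q|^2}\Big)^{1/3}+\frac{\sqrt\pi\,\hat g(q)|q|}{4(2\kappa t)^{3/2}}+O\Big(\frac{t^{-2+\delta}}{|q|^{1/3}}+\frac{t^{-3}}{|q|^{4/3}}\Big).\tag{12}$$

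In Eq. (11), all higher-order scattering is absorbed into the single number $t_0$.

### B. The correlation function

Let $\varphi$ be a real, smooth, compactly supported detector profile with unit integral. Let $\mathcal C_r(t,\rho)$ be the covariance of $I*r^{-2}\varphi(\cdot/r)$ at two points a distance $\rho$ apart.

**Corollary 3.** *Assume $\hat g(0)>0$. Let $t\to\infty$ and $\rho/r\to\infty$ with $\rho/r\le(\log t)^{1/4}$. For $t^\varepsilon\le\rho\le t^{3/2-\varepsilon}$,*

$$\mathcal C_r=\frac{(1+o(1))\,b_2}{\kappa^{4/3}t^2\rho^{4/3}}-\frac{(1+o(1))\,\hat g(0)}{8\sqrt\pi\,(2\kappa t)^{3/2}\rho^3},\qquad b_2=\frac{3^{1/3}\Gamma(5/3)}8.\tag{13}$$

*For $\rho\asymp t^{3/2}$,*

$$\mathcal C_r=\frac{9\log t}{16\kappa^2t^4}\big\{(1-y)e^{-y}+o(1)\big\},\qquad y=\frac{3\rho^2}{8\kappa t^3}.\tag{14}$$

The first term of Eq. (13), including $b_2$, is the prediction of Ref. [1]. It dominates only beyond

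$$\rho_*=\Big(\frac{\hat g(0)\,t^{1/2}}{16\sqrt{2\pi}\,b_2\,\kappa^{1/6}}\Big)^{3/5}\propto Z^{3/10}.$$

For $t^\varepsilon\le\rho\ll\rho_*$ the intensities are anticorrelated. Since $\rho_*$ grows with $t$, this window eventually opens even at weak disorder.

The tail thus changes sign at least twice: near $\rho_*$, and at the physical distance $\sqrt{8/3}\,\theta Z$. The $\rho^2$ term of Eq. (14) has the coefficient $27/128$ found in Ref. [1], multiplied by $\log t$.

### C. Power through an aperture

Let $P_p(R)=\int_{|x|<R}|\psi_p(t,x)|^2dx$.

**Corollary 4.** *As $t\to\infty$, uniformly for $R\ge t^{3/2+\varepsilon}$,*

$$\operatorname{Var}P_0(R)=\pi^{3/2}\Big(\frac{3t}{2\kappa}\Big)^{1/2}R\,\Big\{\log\frac{4t}{t_0}-2+o(1)\Big\}.\tag{15}$$

In physical units, with unit incident intensity and $Z_0=k_0\xi^2t_0$,

$$\frac{\operatorname{Var}P}{\pi R^2}=\sqrt{\frac{3\pi}2}\,\frac Z{k_0^2\theta R}\Big\{\log\frac{4Z}{Z_0}-2+o(1)\Big\}.$$

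The perimeter law stated in Ref. [1] has a constant in place of the braces. A logarithm is implicit in the integral formula of that paper, which is cut off at one mean free path. Such a cutoff leaves the additive constant undetermined, whereas Eq. (10) fixes it exactly.

The logarithm has a simple interpretation. The random force acts on the intensity fluctuations and gives the wave a net local transverse momentum, whose variance grows at a rate proportional to $Q(s)\simeq\pi/s$. Every octave of depth therefore contributes equally.

### D. Sensitivity to the angle of incidence

The tilt $p$ corresponds to the angle $|p|/k_0\xi$. The decorrelation angle $\phi^*=1/k_0Z\theta$ of Ref. [1] corresponds to $|p|\sim t^{-3/2}$. The aperture power remembers far larger angles.

**Theorem 5.** *Let $|p|=t^{-\beta}$ with $0\le\beta<3/2$. As $t\to\infty$, uniformly for $R\ge t^{3/2}$,*

$$\operatorname{Corr}\big(P_p(R),P_0(R)\big)\to\frac{2\beta}3.\tag{16}$$

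In the picture above, the two waves share their speckle pattern down to the depth $|p|^{-2/3}=t^{2\beta/3}$. They therefore share a fraction $2\beta/3$ of the octaves.

## IV. Conclusions

For directed waves, the Boltzmann–Langevin scheme does not require weak scattering. With the refractive source included, it holds at large depth in every smooth, isotropic, short-range medium, with the error bound (8). Its consequences are a negative $\rho^{-3}$ tail below $\rho_*\propto Z^{3/10}$, a logarithmically enhanced perimeter law, and logarithmic angular memory.

The results are theorems about the model (1), so they do not cover the diffusive regime $Z\gg\ell_{tr}$. They concern covariances and do not determine the distribution of $P$. The spectrum is obtained pointwise in $q$, while the real-space laws are proved for detectors of finite size. The constant $t_0$ is characterized by Eq. (10) but is not evaluated in closed form.

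## Appendix A: Derivation of Theorem 1

We first prove that the four-wave propagator decays, using only the sign of $F$ and the geometry of its zeros. We then subtract the explicit terms from $M$ and apply that estimate to the rest. The subtraction is modeled on Faddeev's decomposition [11]. The decay proof uses an uncertainty bound of Donoho–Stark type [12] and an iteration in the manner of Nash and Widman [13].

A hat denotes the Fourier transform in $b$, and a tilde denotes the exchange $a\leftrightarrow b$. Norms in $q$ use the measure $dq/(2\pi)^2$. The number $\delta>0$ is arbitrarily small and may change from line to line.

### 1. Elementary bounds

With $\mu=\hat g/(2\pi)^2$ we have $D(x)=2\int\mu\sin^2\frac{k\cdot x}2\,dk$ and

$$F=8\int\mu(k)\Big\{\cos^2\tfrac{k\cdot h}4\sin^2\tfrac{k\cdot a}2\sin^2\tfrac{k\cdot b}2+\sin^2\tfrac{k\cdot h}4\cos^2\tfrac{k\cdot a}2\cos^2\tfrac{k\cdot b}2\Big\}dk.$$

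In particular $\tilde F=F$. There is a disc on which $\mu\ge c$. In that disc the sets $\{|\sin k\cdot x|<\eta[x]\}$ and $\{|\cos k\cdot x|<\eta\}$ have measure $O(\eta)$, uniformly in $x$. Taking $\eta$ small gives

$$D(x)\asymp[x]^2,\qquad g(0)+g(x)\ge c,\qquad F\gtrsim[a]^2[b]^2+[h]^2.\tag{A1}$$

Put $\omega(a)^2=[a]^2+[h]^2\asymp D(\alpha)+D(\alpha')$. On at least a quarter of any segment, the distance to the origin is at least half that of the farther endpoint. Hence

$$A_\tau(a,q)\le\exp\big\{-c\tau\big([a]^2+[a-\tau q]^2+[h]^2\big)\big\}.\tag{A2}$$

The function $G$ is the mixed second difference of $g$ with steps $\alpha$ and $\alpha'$. Therefore $\int|G|\,db\lesssim[\alpha][\alpha']$, and for every $m$ we have $|\hat G(a,k)|\lesssim[\alpha][\alpha']\langle k\rangle^{-m}$. For $|h|\le1$,

$$|G|\lesssim[\alpha][\alpha']\,Y\lesssim\omega(a)^2\,Y,\qquad Y=\langle b\rangle^{-3}+\langle b+a\rangle^{-3}+\langle b-a\rangle^{-3}.\tag{A3}$$

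Free motion acts by $\widehat{e^{\tau H}u}(a,q)=\hat u(a-\tau q,q)$. If $(\partial_t-H+D(\alpha)+D(\alpha'))u=\Theta$, then

$$\hat u(t;a,q)=A_t(a,q)\,\hat u(0;a-tq,q)+\int_0^tA_\tau(a,q)\,\hat\Theta(t-\tau;a-\tau q,q)\,d\tau.\tag{A4}$$

### 2. Decay of the four-wave propagator

Let $U(t)=e^{t(H-F)}$, a contraction on $L^2(\mathbb R^4)$. With $\square$ running over the unit lattice cubes, define

$$\|f\|_X=\sum_\square\|f\|_{L^2(\square)},\qquad\|f\|_{X'}=\sup_\square\|f\|_{L^2(\square)}.$$

The $X$ norm is invariant under $a\leftrightarrow b$ and dominates the norms of $L^2$ and $L^2_aL^1_b$.

**Lemma.** *Uniformly for $|h|\le1$,*

$$\|U(t)f\|_2\lesssim\langle t\rangle^{-3/2+\delta}\|f\|_X,\qquad\|U(t)f\|_{X'}\lesssim\langle t\rangle^{-3+\delta}\|f\|_X.$$

*Proof.* The adjoint of $U$ is its complex conjugate. The second bound thus follows from the first by duality and $U(t)=U(t/2)^2$.

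To prove the first, take $f$ Schwartz with $\|f\|_X=1$. Put $u(t)=U(t)f$ and $y(t)=\|u(t)\|_2^2\le1$. The dissipation is

$$\mathcal D(s,t):=y(s)-y(t)=2\int_s^t\|F^{1/2}u\|_2^2.$$

*Step 1.* Let $\Omega=\{|a|\le1,\ |q|\le1\}$. We claim that for $t\ge2$,

$$y(t)\lesssim\|\hat u(t)\|^2_{L^2(\Omega)}+\|\hat{\tilde u}(t)\|^2_{L^2(\Omega)}+\mathcal D(t-2,t).\tag{A5}$$

Write $\approx$ for equality up to an $L^2$ error $O(\mathcal D(t-2,t)^{1/2})$. Since $F$ is bounded, Duhamel's formula gives $u(s')\approx e^{(s'-s)H}u(s)$ for $t-2\le s\le s'\le t$.

Choose $t_1\in[t-\frac12,t]$ and $t_2\in[t-2,t-\frac32]$ such that $u_j=u(t_j)$ satisfies $F^{1/2}u_j\approx0$. Set $\sigma=t_1-t_2\in[1,2]$. Let $\chi_a$ and $\chi_b$ be the indicators of $|a|<\frac13$ and $|b|<\frac13$. By (A1), $u_j\approx\chi_au_j+\chi_b(1-\chi_a)u_j$. Hence

$$\chi_au_1\approx\chi_ae^{\sigma H}\chi_au_2+\chi_ae^{\sigma H}\chi_b(1-\chi_a)u_2.$$

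For each fixed initial value of $a$, the operator $\chi_ae^{\sigma H}\chi_b$ restricts $b$ to a disc of radius $1/3$, and then restricts $q$ to a disc of radius $1/(3\sigma)$. By Cauchy–Schwarz its norm is at most $1/18$.

The transform of the first term is that of $e^{\sigma H}u_2$, restricted to $\{|a|<\frac13,\ |a-\sigma q|<\frac13\}$. Free motion for the time $t-t_1$ carries this set into $\Omega$. Thus

$$\|\chi_au_1\|_2\le\|\hat u(t)\|_{L^2(\Omega)}+\tfrac1{18}\|u_2\|_2+C\,\mathcal D(t-2,t)^{1/2}.$$

The function $\tilde u$ solves the same equation, which gives the corresponding bound for $\chi_bu_1$. Add the two bounds, and use $\|u_2\|_2\le\|u_1\|_2+\mathcal D(t-2,t)^{1/2}$ and $y(t)\le\|u_1\|_2^2$. This proves (A5).

*Step 2.* Fix a large $T$ and put $\Lambda=\log T$. Define $j(s,a)=\omega(a)^{-1}\int|Gu(s)|\,db$. Split this integral at $|b|=T^{-2}$, and use (A3), $F\gtrsim\omega(a)^2[b]^2$ and Cauchy–Schwarz. The result is

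$$\|j(s)\|_2^2\lesssim\Lambda\|F^{1/2}u(s)\|_2^2+T^{-4}.$$

We need two properties of $A$:

$$\int_\vartheta^\infty A_\tau^2\,\omega(a-\tau q)^2\,d\tau\lesssim A_\vartheta^2\quad(\vartheta\ge0),\qquad\int_{|q|\le1}\sup_aA_\vartheta^2\,dq\lesssim\vartheta^{-3}\quad(\vartheta\ge1).$$

The first follows by differentiating $A_\tau^2$. The second follows from (A2), which gives $\sup_aA_\vartheta\le e^{-c\vartheta[\vartheta q]^2}$.

Now let $2\le\vartheta\le t\le T$. Apply (A4) with $\Theta=-Gu$, so that $|\hat\Theta|\le\omega j$. Use Cauchy–Schwarz in $\tau$ separately on $[0,\vartheta]$ and $[\vartheta,t]$, and integrate first over $a$ and then over $q$. This gives

$$\|\hat u(t)\|^2_{L^2(\Omega)}\lesssim t^{-3}+\int_{t-\vartheta}^t\|j\|_2^2\,ds+\vartheta^{-3}\int_0^t\|j\|_2^2\,ds\lesssim\Lambda\big(\mathcal D(t-\vartheta,t)+\vartheta^{-3}\big).$$

The same bound holds for $\tilde u$.

*Step 3.* Together with (A5), this yields $y(t)\le C\Lambda\{y(t-\vartheta)-y(t)+\vartheta^{-3}\}$, and hence

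$$y(t)\le\Big(1-\frac1{1+C\Lambda}\Big)y(t-\vartheta)+\vartheta^{-3}.$$

Iterate $n=\lceil3\Lambda(1+C\Lambda)\rceil$ times with $\vartheta=T/n$. We obtain

$$y(T)\le T^{-3}+(1+C\Lambda)(n/T)^3\lesssim T^{-3}\log^7T.\qquad∎$$

### 3. Subtraction of the Gaussian part

Write $F=2g(0)+V_1+V_2+V_3$, where

$$V_1=-g(\alpha)-g(\alpha'),\qquad V_2=\tilde V_1,\qquad V_3=g(a+b)+g(a-b).$$

Then $G=V_2+V_3$. Let $M_j$ solve Eq. (3) with $F$ replaced by $2g(0)+V_j$, where $V_0=0$. Explicitly,

$$M_0=e^{ip\cdot\alpha-2g(0)t},\qquad M_1=e^{ip\cdot\alpha}m_t(\alpha)m_t(\alpha'),\qquad M_2=e^{ip\cdot\alpha}m_t^p(b+\tfrac h2)m_t^p(b-\tfrac h2),$$

and $M_3=e^{ip\cdot h/2}\nu_+(a+b)\nu_-(a-b)$. Here $\partial_t\nu_\pm=(\pm i\Delta-g(0)-g)\nu_\pm$ with $\nu_\pm(0,x)=e^{ip\cdot x/2}$. In Eq. (4), $M_1$ produces $\Xi_R$ and $M_2$ produces $\Xi_K$.

Put $n_j=M_j-M_0$ and $N=M-M_1-M_2-M_3+2M_0$. Then $N(0)=0$ and

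$$(\partial_t-H+F)N=-Gn_1-\tilde Gn_2-(V_1+V_2)n_3.\tag{A6}$$

Subtract from $\nu_\pm$ the plane wave obtained by omitting the potential $g(x)$. The difference has an exponentially small Schwartz source, and $g(0)+g\ge c$. Energy estimates show that all its Schwartz seminorms are $O(e^{-ct})$. Hence $|M_3|\lesssim e^{-ct}$, and the last term of (A6) is a Schwartz function of $(a,b)$ with exponentially small Sobolev norms. For $|h|\le1$ its $X$ norm is also exponentially small.

The other two terms of (A6) are Schwartz, with polynomially bounded Sobolev norms. Derivatives commute with $H$, and $F\ge0$ has bounded derivatives. Induction on the order of differentiation shows that $N$ is Schwartz and

$$\|N(t)\|_{H^n}\lesssim\langle t\rangle^{C_n}\quad\text{for every }n.\tag{A7}$$

By Sobolev embedding, $M$ and each of its derivatives are polynomially bounded. Equation (5) is (A4) applied to $M-M_1$.

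If $|h|>1$, then $F\ge c$, and all terms on the right of (A6) are exponentially small in $H^3$, uniformly in $h$. The same energy estimate gives $\sup|N|\lesssim e^{-ct}$, and Eq. (8) follows. From now on $|h|\le1$.

Let $\lambda_t=\langle t\rangle^{-1/2}$. The explicit formulas and (A2) give, for every $m$,

$$\omega(a)^2|n_1|\lesssim\lambda_t^2\langle a/\lambda_t\rangle^{-m},\qquad\omega(b)^2|n_2|\lesssim\lambda_t^2\langle b/\lambda_t\rangle^{-m}.\tag{A8}$$

Indeed, $|n_1|\lesssim e^{-ct\omega(a)^2}$ for $|a|\le1$. For $|a|>1$ the mean value theorem gives $|n_1|\lesssim e^{-ct}\langle a\rangle^{-m}$. The argument for $n_2$ is the same, since $|M_2|=A_t(b,p)$.

### 4. The first correction

Define $w_1$ and $w_2$, both vanishing at $t=0$, by

$$(\partial_t-H+2g(0)+V_1)w_1=-Gn_1,\qquad(\partial_t-H+2g(0)+V_2)w_2=-\tilde Gn_2.$$

We claim that

$$|w_1|\lesssim\frac{\lambda_t^4\langle a\rangle^{-3}}{|a|+\lambda_t},\qquad|w_2|\lesssim\frac{\lambda_t^4\langle b\rangle^{-3}}{|b|+\lambda_t}.\tag{A9}$$

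By (A4) and (A8), with $m$ large,

$$|w_1|\lesssim\int_0^td\tau\int dq\;A_\tau(a,q)\,\lambda_{t-\tau}^2\Big\langle\frac{a-\tau q}{\lambda_{t-\tau}}\Big\rangle^{-m}\langle q\rangle^{-m}.$$

The same bound holds for $\tilde w_2$, because the factor $e^{ip\cdot\alpha}$ in its source only shifts the frequency by $p$.

For $|a|\ge1$ we have $A_\tau\le e^{-c\tau}$ and $\langle a\rangle\lesssim\langle\tau\rangle\langle q\rangle\langle a-\tau q\rangle$. We may therefore extract a factor $\langle a\rangle^{-4}$, at the cost of lowering $m$ and replacing $A_\tau$ by $A_\tau^{1/2}$. This settles the case $t\le2$. For $t>2$ we split the remaining integral in two.

For $\tau\ge t/2$, substitute $a'=a-\tau q$. By (A2) the $q$ integral is $O(\tau^{-3}\lambda_{t-\tau}^2)$. This range contributes $O(t^{-3}\log t)$.

For $\tau\le t/2$ we have $\lambda_{t-\tau}\asymp\lambda_t=:\lambda$. Let $\phi$ be the angle between $a$ and $q$, and integrate over $\tau$ first:

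$$\int\langle(a-\tau q)/\lambda\rangle^{-m}d\tau\lesssim\frac\lambda{|q|}\big\langle|a|\sin\phi/\lambda\big\rangle^{1-m}.$$

The $\phi$ integral supplies a factor $\lambda/(|a|+\lambda)$, and the radial integral converges. This range contributes $O(\lambda^4/(|a|+\lambda))$, which proves (A9).

### 5. The remainder

The function $v=N-w_1-w_2$ vanishes at $t=0$ and satisfies

$$(\partial_t-H+F)v=\Sigma:=-Gw_1-\tilde Gw_2-(V_1+V_2)n_3.$$

By (A3) and (A9), $\|\Sigma(s)\|_X\lesssim\langle s\rangle^{-2+\delta}$. The singular factor $(|a|+\lambda_s)^{-1}$ costs only a logarithm in $L^2(\mathbb R^2)$. The Lemma now gives

$$\|v(t)\|_{X'}\lesssim\int_0^t\langle t-s\rangle^{-3+\delta}\langle s\rangle^{-2+\delta}ds\lesssim\langle t\rangle^{-2+\delta}.\tag{A10}$$

It remains to make this bound pointwise in $a$. Apply (A4) to $v$ with $\Theta=\Sigma-Gv$, and put $\zeta(s,a)=\int|\Theta|\,db$. By (A10), the $L^2$ norm of $\zeta(s,\cdot)$ on any unit square is $O(\langle s\rangle^{-2+\delta})$. By (A7) and (A9), $\sup_a\zeta\lesssim\langle s\rangle^C$. We have

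$$\int\langle k-q\rangle^{-3}|\hat v(t;a,k)|\,dk\le\int_0^td\tau\int\langle k-q\rangle^{-3}A_\tau(a,k)\,\zeta(t-\tau,a-\tau k)\,dk.$$

In the inner integral substitute $a'=a-\tau k$ and use Cauchy–Schwarz on each unit square. For $\tau\le1$ this gives $O(\tau^{-1}\langle t-\tau\rangle^{-2+\delta})$. For $\tau\ge1$, the bound $A_\tau\le e^{-c\tau[a']^2}$ gives $O(\tau^{-5/2}\langle t-\tau\rangle^{-2+\delta})$. On the short interval $\tau\le\langle t\rangle^{-C-2}$ we use the supremum bound instead.

The left side is therefore $O(\langle t\rangle^{-2+\delta})$, uniformly in $a$ and $q$. Since $\widehat{Gv}$ is the convolution of $\hat G$ and $\hat v$,

$$|\widehat{Gv}|\lesssim[\alpha][\alpha']\langle t\rangle^{-2+\delta}.$$

Finally, $\Xi-\Xi_K-\Xi_R$ is the transform of $-G(M_3-2M_0+w_1+w_2+v)$. The terms with $M_3$ and $M_0$ are $O([\alpha][\alpha']e^{-ct})$. By (A9), the term with $w_1$ is $O([\alpha][\alpha']\lambda_t^4/(|a|+\lambda_t))$. The term with $w_2$ is $O([\alpha][\alpha']\lambda_t^4)$, because $1/|b|$ is locally integrable. This proves Eq. (8). ∎

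## Appendix B: Derivation of formulas (9)–(16)

Set $h=0$ and write $A_\tau=A_\tau(0,q)$. By Eq. (5), the cross spectrum of $|\psi_p|^2$ and $|\psi_0|^2$ is

$$S_p(t,q)=\int_0^tA_\tau\,\Xi(t-\tau;-\tau q,q)\,d\tau,\qquad-\partial_\tau A_\tau=2D(\tau q)A_\tau,\tag{B1}$$

and $S=S_0$. Theorem 1 implies $|\Xi|\lesssim[a]^2$, so $0\le S\lesssim1$ for all $t$ and $q$.

Until the last subsection we take $p=0$. The function $-G(a,b)$ is even in $b$ and equals $2D(a)+O([a]^2|b|^2)$. Laplace's method in Eq. (6) and Theorem 1 give, for $s\ge1$ and $|q|\le1$,

$$\Xi(s;a,q)=\frac{\pi D(a)}{\kappa s}+\Xi_R+O\Big(\frac{[a]^2s^{-2+\delta}}{[a]+s^{-1/2}}\Big).\tag{B2}$$

On the other hand, Taylor expansion of Eq. (4), isotropy and (A7) give, for $|a|,|q|\le1$,

$$\Xi(s;a,q)=|a|^2\big\{Q(s)+O\big((|a|+|q|)\langle s\rangle^C\big)\big\}.\tag{B3}$$

Comparing the two formulas at $q=0$ as $a\to0$ proves Eq. (9), and hence Eq. (10).

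### 1. Formula (12)

For $\tau>t/2$ we have $A_\tau\le e^{-ct^{2\varepsilon}}$, so this range is negligible. For $\tau\le t/2$ we insert (B2). By (A2), $\int_0^\infty\tau^nA_\tau\,d\tau\lesssim|q|^{-2(n+1)/3}$. The remainder in (B2) therefore contributes $O(t^{-2+\delta}|q|^{-1/3})$.

The first term of (B2), integrated by parts, contributes

$$\frac\pi{2\kappa}\int_0^{t/2}\frac{-\partial_\tau A_\tau}{t-\tau}\,d\tau=\frac\pi{2\kappa}\Big(\frac1t+\frac1{t^2}\int_0^\infty A_\tau\,d\tau\Big)+O(t^{-3}|q|^{-4/3}).$$

For $\tau|q|\le1$ we have $\log A_\tau=-\frac23\kappa|q|^2\tau^3+O(|q|^4\tau^5)$, and otherwise $A_\tau\le e^{-c\tau}$. Hence

$$\int_0^\infty A_\tau\,d\tau=\Gamma(4/3)\big(3/(2\kappa|q|^2)\big)^{1/3}+O(1).$$

In the refractive term put $y=\tau|q|$. For $y\le1$, the logarithm of $A_\tau m_{t-\tau}(\tau q)^2$ is at most $-cty^2$ and equals $-2\kappa ty^2+O(ty^4+y^3/|q|)$. For $y>1$ it is at most $-ct$. This term therefore contributes

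$$\hat g(q)|q|\int_0^\infty y^2e^{-2\kappa ty^2}dy+O(t^{-5/2}).$$

The three contributions add up to Eq. (12).

### 2. Formula (11)

Fix a small $\varepsilon>0$. For $|q|\ge t^{-3/2+\varepsilon}$, Eq. (11) follows from Eq. (12), since $3x\Phi(x)=1+O(x^{-1/3})$ for large $x$.

Now let $|q|\le t^{-3/2+\varepsilon}$. Then $|a|=\tau|q|\le t^{-1/2+\varepsilon}$ in (B1). Up to relative errors $O(t^{-1+4\varepsilon})$, we have $D(a)=\kappa|a|^2$ and $A_\tau=e^{-x\tau^3/t^3}$. Also $|\Xi_R|\lesssim|a|^2|q|^2$.

Split the integral over $s=t-\tau$ at $s_0=t^{10\varepsilon}$. For $s\le s_0$, use (B3) and Eq. (10), and replace $\tau^2A_\tau$ by $t^2e^{-x}$. For $s\ge s_0$, use (B2), whose remainder integrates to $O(|q|^2t^2s_0^{-1/2+\delta})$. If $\varepsilon$ is small enough, we obtain

$$S=\pi|q|^2t^2\Big\{e^{-x}\log\frac{s_0}{t_0}+\int_{s_0/t}^1(1-u)^2e^{-x(1-u)^3}\frac{du}u+O(t^{-4\varepsilon})\Big\}.$$

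The braces equal $e^{-x}\log(t/t_0)+\Phi(x)+O(t^{-4\varepsilon})$. Moreover $\pi|q|^2t^2=3\pi x/(2\kappa t)$ and $x\lesssim t^{2\varepsilon}$. This proves Eq. (11) with $\delta_0=\varepsilon/2$.

### 3. Formulas (13) and (14)

For a separation vector $b$ of length $\rho$,

$$\mathcal C_r=(2\pi)^{-2}\int e^{iq\cdot b}|\hat\varphi(rq)|^2S\,dq.$$

The range $|q|>1$ contributes less than any power of $1/r$.

For Eq. (13), insert Eq. (12) with $\varepsilon/2$ in place of $\varepsilon$. Its constant term contributes nothing, because the two detectors do not overlap. Away from the origin, the inverse transforms of $|q|^{-2/3}$ and $|q|$ are

$$\frac{\Gamma(2/3)}{2^{2/3}\pi\,\Gamma(1/3)}\,\rho^{-4/3}\qquad\text{and}\qquad-\frac1{2\pi\rho^3}.$$

Smoothing over $r=o(\rho)$ multiplies each by $1+o(1)$. The remainder in Eq. (12), the replacement of $\hat g(q)$ by $\hat g(0)$, and the range $|q|<t^{-3/2+\varepsilon/2}$ together give

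$$O\big(t^{-2+\delta}r^{-5/3}+t^{-3}r^{-2/3}+t^{-3/2}r^{-5}+t^{-4+\varepsilon}\log t\big).$$

For small $\delta$ this is $o(t^{-2}\rho^{-4/3}+t^{-3/2}\rho^{-3})$, which proves Eq. (13).

For Eq. (14), note that Eq. (11) gives $S=\pi|q|^2t^2e^{-x}\log t+O(1/t)$. The transform of the first term is the main term of Eq. (14). The second term contributes $O(t^{-1}r^{-2})=o(t^{-4}\log t)$.

### 4. Formula (15)

Let $W(y)=\pi yJ_1(y)^2$, where $J_1$ is the Bessel function. It is bounded and equals $1-\sin2y+O(1/y)$. We have

$$\operatorname{Var}P_0=2R\int_0^\infty W(qR)\,S(t,q)\,\frac{dq}{q^2}.$$

Insert Eq. (11), and put $z=\sqrt x$ and $R'=R\,(3/(2\kappa t^3))^{1/2}$. The remainder and the range $q>1$ contribute $o(Rt^{1/2})$. Thus

$$\operatorname{Var}P_0=2\pi R\Big(\frac{3t}{2\kappa}\Big)^{1/2}\Big\{\int_0^\infty W(R'z)\Big(e^{-z^2}\log\frac t{t_0}+\Phi(z^2)\Big)dz+o(1)\Big\}.\tag{B4}$$

For $R\ge t^{3/2+\varepsilon}$ we may replace $W$ by $1$. In the first term the error is $O(R'^{-1}\log R'\,\log t)=o(1)$. In the second it is $o(1)$ by the Riemann–Lebesgue lemma. Finally,

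$$\int_0^\infty\Phi(z^2)\,dz=\frac{\sqrt\pi}2\int_0^1\frac{\sqrt{1-u}-1}u\,du=\frac{\sqrt\pi}2(\log4-2),$$

which gives Eq. (15). Formula (B4) also shows that $\operatorname{Var}P_0\gtrsim Rt^{1/2}\log t$ for all $R\ge t^{3/2}$ and large $t$.

### 5. Formula (16)

The sheared noise $dB(t,x+pt)$ has the same law as $dB(t,x)$. By Galilean invariance, the stationary fields $|\psi_p(t,\cdot)|^2$ and $|\psi_0(t,\cdot)|^2$ then have the same law. Hence $\operatorname{Var}P_p=\operatorname{Var}P_0$, and $|S_p|\le S$ by Cauchy–Schwarz.

Fix $K>1$, take $x\le K$, and put $s_p=|p|^{-2/3}=t^{2\beta/3}$. In (B1) we now have $|a|=O(t^{-1/2})$. The term $\Xi_R$, the remainder in Eq. (8), and the depths $s\le1$ each contribute $O(|q|^2t^2)$.

It remains to evaluate $\Xi_K$. By (A2),

$$m_s^p(b)^2\le e^{-cs([b]^2+[sp]^2)}.$$

So $|\Xi_K|\lesssim|a|^2s^{-1}e^{-cs[sp]^2}$, and the depths $s\ge s_p$ also contribute $O(|q|^2t^2)$.

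For $1\le s\le s_p$ we have $|sp|\le s^{-1/2}$. Laplace's method in Eq. (6) gives

$$\Xi_K=\frac{\pi|a|^2}s\big\{1+O(|p|s^{3/2}+s^{-1/2})\big\},\qquad\tau^2A_\tau=t^2\{e^{-x}+O(s/t)\}.$$

All these errors have bounded integrals against $ds/s$ on $[1,s_p]$. Therefore

$$S_p=\pi|q|^2t^2\{e^{-x}\log s_p+O_K(1)\}=\tfrac{2\beta}3S+O_K(x/t).$$

For $x>K$, use $|S_p|\le S$. By Eq. (11), $S\lesssim t^{-1}(1+xe^{-x}\log t)$ when $|q|\le1$, and $S\lesssim1$ otherwise. Integrating as in (B4) gives

$$\big|\operatorname{Cov}(P_p,P_0)-\tfrac{2\beta}3\operatorname{Var}P_0\big|\le Rt^{1/2}\big(C_K+Ce^{-K}\log t\big).$$

Divide by $\operatorname{Var}P_0\gtrsim Rt^{1/2}\log t$, let $t\to\infty$, and then let $K\to\infty$. This proves Eq. (16). ∎
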